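\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{Th}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{nt}{Remark}[section]

\newcommand{\oo}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title{Formal Bott--Thurston cocycle, determinantal central extension and Schiffer variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D.~V.~Osipov proved that, over $\Q$, the formal Bott--Thurston cocycle on the group of continuous automorphisms of $A((t))$ is cohomologous to the $12$th power of the determinantal cocycle. We give a short direct proof. We write down the coboundary as a single Contou-Carr\`ere symbol, and we check the resulting identity on the automorphisms $t \mapsto t + \ve/(t-z)$, where the determinant is that of a rank one perturbation of the identity. No Lie algebras or formal groups are used. The identity holds for every commutative ring $A$, so the theorem and the corresponding part of the formal Riemann--Roch theorem are true over $\Z$.
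\end{abstract}

\section{Introduction}

Our aim is an elementary proof, valid over the integers, of the main theorem of~\cite{O1}, which is a local counterpart of Deligne's isomorphism $(\det R\pi_* \oo)^{\otimes 12} \simeq \langle \omega, \omega \rangle$ for a family of curves.

\subsection{Two cocycles}

For a commutative ring $A$, let $G(A)$ be the group of continuous $A$-algebra automorphisms of $A((t))$. (The functor $G$ is called ${\mathcal Aut}^{\rm c, alg}({\mathcal L})$ in~\cite{O1}.) For $g \in G(A)$ put $\tau(g) = g(t)'$, where the prime denotes $\partial/\partial t$. Let $d_g : A[[t]] \to A[[t]]$ be the map that applies $g$ and then discards the negative powers of $t$. This map is bijective. The formulas
$$
\hat{B}(f,g) = \CC \bigl(\tau(f), f(\tau(g)) \bigr) \, , \qquad
D(f,g) = \det \bigl(d_f \, d_g \, d_{fg}^{-1} \bigr) \, ,
$$
where $\CC$ is the Contou-Carr\`ere symbol, define two $2$-cocycles on $G$ with values in $\GG_m$. The first is the formal Bott--Thurston cocycle. The second describes the determinantal central extension.

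By~\cite[Theorem~5.2]{O1}, the classes of $D^{12}$ and $\hat{B}$ in $H^2(G_{\Q}, {\GG_m}_{\Q})$ coincide. The subscript means that the functors are restricted to $\Q$-algebras.

\subsection{An explicit coboundary}

In Theorem~\ref{main} we show that for every commutative ring $A$ and all $f, g \in G(A)$
\begin{equation} \label{intro}
D(f,g)^{12} = \hat{B}(f,g) \, \frac{\beta(f) \, \beta(g)}{\beta(fg)} \, , \qquad
\beta(g) = \CC \bigl( g^{-1}(t)', \, d_g^{-1}(t)' \bigr) \, .
\end{equation}
This contains Osipov's theorem. It also answers the two questions in~\cite[Remarks~5.1 and~5.2]{O1}: the classes agree over $\Z$, but the cocycles themselves differ. Theorem~\ref{RR} is the consequence for determinantal gerbes; it extends~\cite[Theorem~6.1]{O1} to all separated schemes.

The proof goes as follows. The factor containing $\beta$ makes the right side of~\eqref{intro} trivial on two families of pairs $(f,g)$ on which $D$ is obviously trivial. It then suffices to compare the two sides when $f$ preserves $A[[t]]$ and $g(t) = t + \ve/(t-z)$, with $\ve^2=0$ and $z$ nilpotent. Both sides are computed from one Taylor expansion at $z$, up to the cubic term.

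We quote only the facts needed to state the theorem: the description of $G(A)$ by series and the standard properties of $\CC$. They are listed in Section~\ref{sec-B}.

\subsection{Earlier work}

The proof in~\cite{O1} passes to Lie algebra valued functors and compares the Lie algebra cocycles. It returns to the group by a criterion modelled on Segal's~\cite[Corollary~7.5]{Se}. This criterion rests on the equivalence between infinitesimal formal groups and infinite-dimensional Lie algebras in characteristic zero, on the perfectness of a Lie subalgebra, and on a comparison of algebras of functions on ind-schemes. The generalization to line bundles in~\cite{O2} follows the same plan, and its analytic version~\cite{O3} also goes through Lie algebra cocycles. We replace these steps by the remark that a polynomial over a $\Q$-algebra with zero derivative is constant.

Three ideas are taken from~\cite{O1}: the factorization of $G$ into two subgroups, the construction of a section of a central extension from splittings over these subgroups, and the observation that an identity between cochains descends from $\Q$ to $\Z$ by flatness.

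The main calculation has classical analytic models. The automorphisms $t \mapsto t + \ve/(t-z)$ are the formal version of Schiffer's interior variations, which he applied to the Fredholm determinant of a plane domain in~\cite{Sch}. Takhtajan and Teo~\cite{TT}, extending work of Schiffer and Hawley~\cite{SH}, identified the logarithm of this determinant with $-1/(12\pi)$ times the universal Liouville action. They did so by showing that both first variations are multiples of the Schwarzian derivative. Proposition~\ref{key} is an algebraic analog of that argument. Our factorization plays the role of conformal welding, which Alekseev, Shatashvili and Takhtajan~\cite{AST} used to obtain another representative of the class of the Bott--Virasoro cocycle. We use none of these analytic results.

\subsection{Organization of the paper}

In Section~\ref{sec-B} we recall the group $G$, the symbol $\CC$ and the cocycle $\hat{B}$. In Section~\ref{sec-D} we factorize $G$ and derive the formula for $D$. In Section~\ref{sec-comp} we prove~\eqref{intro}. In Section~\ref{sec-RR} we apply it to ringed spaces.

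\section{Formal Bott--Thurston cocycle} \label{sec-B}

\subsection{Automorphisms of the ring of Laurent series}

All rings are commutative, and $A((t))$ carries the $t$-adic topology. We use the following description of $G(A)$, see~\cite[\S~1]{M}, \cite{GO2}. Every element of $G(A)$ is a homeomorphism, and $g \mapsto g(t)$ is a bijection from $G(A)$ onto the set of Laurent series
\begin{equation} \label{series}
\sum\nolimits_i a_i t^i \, , \qquad a_1 \in A^* \, , \qquad a_i \ \mbox{nilpotent for} \ i \le 0 \, .
\end{equation}
The automorphism $g$ acts by substituting $g(t)$ for $t$. Applying ring homomorphisms to the coefficients makes $G$ a group functor. The chain rule reads
\begin{equation} \label{chain}
\tau(fg) = \tau(f) \cdot f(\tau(g)) \, .
\end{equation}
In particular, $\tau(f)$ is invertible and $f^{-1}(\tau(f)) = \tau(f^{-1})^{-1}$.

An $n$-cochain is a family of maps $G(A)^n \to A^*$ that is functorial in $A$. A $2$-cochain $C$ is a cocycle if
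\begin{equation} \label{cocycle}
C(f,g) \, C(fg,k) = C(f,gk) \, C(g,k) \, .
\end{equation}
The group $H^2(G, \GG_m)$ consists of $2$-cocycles modulo the coboundaries $\gamma(f)\gamma(g)\gamma(fg)^{-1}$ of $1$-cochains $\gamma$. Using only $\Q$-algebras, one gets $H^2(G_{\Q}, {\GG_m}_{\Q})$.

\subsection{Contou-Carr\`ere symbol and the cocycle $\hat{B}$}

We write $\res(u)$ for the coefficient of $t^{-1}$ in $u \in A((t))$. The Contou-Carr\`ere symbol is a pairing $\CC : A((t))^* \times A((t))^* \to A^*$ with the following properties, see~\cite{CC1}, \cite[\S~2.9]{D2}, \cite[\S~2]{OZ} and, for the invariance, \cite{GO3}.
\begin{enumerate}
\item It is functorial in $A$, bimultiplicative, antisymmetric, and invariant under the diagonal action of $G(A)$.
\item $\CC(c,w) = 1$ for $c \in A^*$ and $w \in A[[t]]^*$.
\item If $A$ is a $\Q$-algebra and the coefficients of $t^i$, $i \le 0$, in $u-1$ are nilpotent, then $\CC(u,w) = \exp \res (\log u \cdot w'/w)$.
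\end{enumerate}
Let $A$ be a $\Q$-algebra. The last two properties give
\begin{equation} \label{CC1}
\CC(u,w) = 1 \qquad \mbox{if} \quad u,w \in A[[t]]^* \quad \mbox{or} \quad u,w \in 1 + t^{-1} {\rm Nil}(A)[t^{-1}] \, ,
\end{equation}
where ${\rm Nil}(A)$ is the nilradical. They also give, for $\ve \in A$ with $\ve^2=0$,
\begin{equation} \label{CC2}
\CC(1 + \ve u, w) = 1 + \ve \res (u \, w'/w) \, , \qquad u \in A((t)) \, , \quad w \in A((t))^* \, .
\end{equation}

By~\eqref{chain}, $\tau$ is a $1$-cocycle. Over any ring, the {\em formal Bott--Thurston cocycle} is the image of $\tau \cup \tau$ under the invariant pairing $\CC$:
\begin{equation} \label{B}
\hat{B}(f,g) = \CC \bigl(\tau(f), f(\tau(g)) \bigr) = \CC \bigl(\tau(g), \tau(f^{-1}) \bigr) \, .
\end{equation}
To get the second expression, apply $f^{-1}$ to both arguments and use antisymmetry.

\section{Determinantal central extension} \label{sec-D}

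\subsection{Factorization of automorphisms}

Put $H_- = t^{-1}A[t^{-1}]$ and $H_+ = A[[t]]$, and let $\pr$ be the projection onto $H_+$ along $H_-$. On $A((t)) = H_- \oplus H_+$ an element $g \in G(A)$ acts by a block matrix
$$
\begin{pmatrix} a_g & b_g \\ c_g & d_g \end{pmatrix} \, , \qquad
b_g : H_+ \to H_- \, , \quad c_g : H_- \to H_+ \, .
$$
Define
$$
G_+(A) = \{ g \mid g(t) \in H_+ \} \, , \qquad G_-(A) = \{ g \mid g(t) \in t + H_- \} \, .
$$
The next statement is contained in~\cite[\S~3]{O1}. We prove it by a different argument, which also gives a formula for the factor $g_+$.

\begin{prop} \label{fact}
Let $g \in G(A)$.
\begin{enumerate}
\item The maps $a_g$ and $d_g$ are bijective, and $d_g^{-1}$ is continuous.
\item The sets $G_{\pm}(A)$ are subgroups preserving $H_{\pm}$ respectively. There is a unique factorization $g = g_- g_+$ with $g_{\pm} \in G_{\pm}(A)$, and $g_+^{-1}(t) = d_g^{-1}(t)$.
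\end{enumerate}
\end{prop}
\begin{proof}
1. The coefficients of the negative powers of $t$ in $g(t)$ and $g^{-1}(t)$ generate a nilpotent ideal $I$. Modulo $I$ both $g$ and $g^{-1}$ preserve $H_+$, so $b_g$ and $b_{g^{-1}}$ take values in $IH_-$. Hence the subtracted operators in
$$
a_g a_{g^{-1}} = 1 - b_g c_{g^{-1}} \, , \qquad d_g d_{g^{-1}} = 1 - c_g b_{g^{-1}}
$$
are nilpotent, and both products are invertible. The same holds with $g$ and $g^{-1}$ interchanged, so $a_g$ and $d_g$ are bijective. The finite sum $d_g^{-1} = d_{g^{-1}} \sum_{n \ge 0} (c_g b_{g^{-1}})^n$ shows that $d_g^{-1}$ is continuous and that $d_g^{-1}(t) \equiv g^{-1}(t)$ modulo $I$.

2. An element of $G_+(A)$ maps $H_+$ into itself. If $f \in G_-(A)$, then $f(t) = t(1+m)$ with $m \in H_-$ nilpotent, so $f(t^{-1}) \in H_-$ and $f$ maps $H_-$ into itself. By item~1, in both cases the map is onto. Thus $G_+(A)$ and $G_-(A)$ are the stabilizers of the sets $H_+$ and $t + H_-$. They are therefore subgroups, and their intersection is trivial. This gives uniqueness.

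By the congruence above, the series $d_g^{-1}(t) \in H_+$ has the form~\eqref{series}, so it equals $p(t)$ for some $p \in G_+(A)$. Then $\pr(gp(t)) = t$, that is, $gp \in G_-(A)$. Take $g_- = gp$ and $g_+ = p^{-1}$.
\end{proof}

By uniqueness, the factorization is functorial in $A$.

\subsection{The cocycle $D$}

If an $A$-linear endomorphism of $H_+$ is the identity on some $t^n H_+$, its determinant is defined as the determinant on $H_+/t^n H_+$. Since $d_{fg} = d_f d_g + c_f b_g$, and the continuous map $b_g d_{fg}^{-1}$ to the discrete module $H_-$ vanishes on some $t^n H_+$, we can put
\begin{equation} \label{D}
D(f,g) = \det \bigl(d_f d_g d_{fg}^{-1} \bigr) = \det \bigl(1 - c_f b_g d_{fg}^{-1} \bigr) \, .
\end{equation}
This is functorial in $A$, because all the operators commute with homomorphisms of the ring of coefficients.

Let us recall why $D$ is the cocycle of the determinantal central extension. Let $L$ and $M$ be submodules of the form $gH_+$ with $g \in G(A)$, and let $U = t^n H_+ \subset L \cap M$, $n \ge 0$. The map $\pr = d_g g^{-1} : gH_+ \to H_+$ is an isomorphism, so $L/U$ and $M/U$ are free of rank $n$. The relative determinant is
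$$
\det(L \mid M) = \Hom_A \bigl(\textstyle\bigwedge^n (L/U), \, \bigwedge^n (M/U) \bigr) \, .
$$
Up to a canonical isomorphism it does not depend on $n$. An isomorphism $L \to M$ that is the identity on some $t^nH_+$ induces a generator of this module, compatibly with composition and with the action of $G(A)$.

The {\em determinantal central extension} is formed by the pairs $(g,s)$, where $s$ generates $\det(gH_+ \mid H_+)$, with the product $(f,r)(g,s) = (fg, f(s) \otimes r)$. Let $s_g$ be the generator induced by $d_g g^{-1}$. Then $f(s_g) \otimes s_f$ is induced by
$$
(d_f f^{-1}) \, (f d_g g^{-1} f^{-1}) = (d_f d_g d_{fg}^{-1}) \, \bigl(d_{fg} (fg)^{-1} \bigr) \, ,
$$
whence
\begin{equation} \label{sect}
f(s_g) \otimes s_f = D(f,g) \, s_{fg} \, .
\end{equation}
So $D$ is the $2$-cocycle of the section $g \mapsto (g,s_g)$.

\section{Comparison of the two cocycles} \label{sec-comp}

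Over any ring we define
\begin{equation} \label{beta}
\beta(g) = \CC \bigl( \tau(g^{-1}), \tau(g_+^{-1}) \bigr) \, , \qquad
E(f,g) = \hat{B}(f,g) \, \frac{\beta(f) \, \beta(g)}{\beta(fg)} \, .
\end{equation}
By Proposition~\ref{fact}, this is the cochain $\beta$ from~\eqref{intro}. We have to prove that $D^{12} = E$. In Sections~\ref{sec-norm}--\ref{sec-crit} all rings are $\Q$-algebras.

\subsection{Restriction to the subgroups $G_-$ and $G_+$} \label{sec-norm}

\begin{prop} \label{norm}
If $f \in G_-(A)$ or $g \in G_+(A)$, then $D(f,g) = E(f,g) = 1$.
\end{prop}
\begin{proof}
In these cases $c_f = 0$ or $b_g = 0$, so $D(f,g)=1$ by~\eqref{D}.

Consider the central extension defined by $\hat{B}$, with its section $g \mapsto [g]$ satisfying $[f][g] = \hat{B}(f,g)[fg]$. By~\eqref{B} and~\eqref{CC1}, this section is a homomorphism on each of $G_-(A)$ and $G_+(A)$. By~\eqref{B} and~\eqref{beta}, $\hat{B}(g, g_+^{-1}) = \beta(g)^{-1}$, that is, $[g][g_+]^{-1} = \beta(g)^{-1}[g_-]$. So $E$ is the cocycle of the section
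$$
\sigma(g) = \beta(g)[g] = [g_-][g_+] \, .
$$
The last expression shows that $\sigma(fg) = \sigma(f)\sigma(g)$ if $f \in G_-(A)$ or $g \in G_+(A)$.
\end{proof}

\subsection{Schiffer variations}

Let $z \in A$ be nilpotent and let $\ve \in A$ satisfy $\ve^2=0$. Put
$$
v = \frac{1}{t-z} = \sum_{n \ge 0} z^n t^{-n-1} \in H_- \, .
$$
We call the element $e \in G_-(A)$ with $e(t) = t + \ve v$ a {\em Schiffer variation}. It acts by $e^{\pm 1}(u) = u \pm \ve v u'$.

Every $u \in H_+$ has a value $u(z) \in A$ and an expansion in powers of $x = t-z$. From the series for $v$ we get
\begin{equation} \label{Cauchy}
\res(vu) = u(z) \, , \qquad \res(v'u) = -u'(z) \, , \qquad u \in H_+ \, .
\end{equation}

\begin{prop} \label{key}
Let $f \in G_+(A)$ and let $e$ be a Schiffer variation. Expand $h = f^{-1}(t)$ as
$$
h = h(z) + h'(z) \, (x + \lambda x^2 + \mu x^3 + \ldots) \, .
$$
Then
$$
D(f,e) = 1 - \ve (\mu - \lambda^2) \, , \qquad E(f,e) = 1 - 12 \, \ve (\mu - \lambda^2) \, .
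$$
In particular, $D(f,e)^{12} = E(f,e)$.
\end{prop}
\begin{proof}
By~\eqref{series}, $h(z)$ is nilpotent and $h'(z)$ is invertible, so the expansion makes sense.

{\em The determinant.} For $u \in H_+$ we have $u' - u'(z) \in xH_+$, hence $b_e(u) = \ve \, u'(z) \, v$. To find $c_f(v)$, consider
$$
k = \frac{1}{t-z} - \frac{h'(z)}{h - h(z)} = \lambda + (\mu - \lambda^2) x + \ldots \ \in H_+ \, .
$$
Since $f(h)=t$, we have $f(v) = f(k) + h'(z)/(t - h(z))$. The first summand lies in $H_+$ and the second in $H_-$, so $c_f(v) = f(k) = d_f k$. The operator in~\eqref{D} is therefore
$$
u \longmapsto u - \ell(u) \, d_f k \, , \qquad \mbox{where} \quad \ell(u) = \ve \, (d_{fe}^{-1} u)'(z) \, .
$$
It is a rank one perturbation of the identity, with determinant $1 - \ell(d_f k)$. As $\ve d_f = \ve d_{fe}$, we get $\ell(d_f k) = \ve k'(z) = \ve(\mu - \lambda^2)$.

{\em The symbols.} Put
$$
N = h''/h' = 2\lambda + (6\mu - 4\lambda^2)x + \ldots \ \in H_+ \, .
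$$
We have $\beta(e) = 1$ because $e_+ = 1$, and $\beta(f) = 1$ by~\eqref{CC1}. By~\eqref{B} and~\eqref{CC2},
$$
\hat{B}(f,e) = \CC(1 + \ve v', h') = 1 + \ve \res(v'N) \, .
$$
Next, $(fe)^{-1}(t) = e^{-1}(h) = h - \ve v h'$, so $\tau((fe)^{-1}) = h' \cdot (1 - \ve(v' + vN))$. The series $w = \tau((fe)_+^{-1})$ lies in $H_+^*$. It is congruent to $h'$ modulo $\ve$, because the factorization is functorial. Thus~\eqref{CC1} and~\eqref{CC2} give
$$
\beta(fe) = \CC(h', w) \cdot \CC \bigl(1 - \ve(v' + vN), w \bigr) = 1 - \ve \res(v'N + vN^2) \, .
$$
Using~\eqref{Cauchy}, we conclude that
\begin{align*}
E(f,e) &= 1 + \ve \res(2v'N + vN^2) = 1 + \ve \bigl(N(z)^2 - 2N'(z) \bigr) \\
&= 1 + \ve (4\lambda^2 - 12\mu + 8\lambda^2) = 1 - 12 \, \ve (\mu - \lambda^2) \, . \qedhere
\end{align*}
\end{proof}

\begin{nt}
The element $6(\mu - \lambda^2) = N'(z) - N(z)^2/2$ is the value at $z$ of the Schwarzian derivative of $h$.
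\end{nt}

\subsection{Schiffer variations determine a cocycle} \label{sec-crit}

\begin{prop} \label{crit}
Let $C$ be a $2$-cocycle on $G_{\Q}$ with values in ${\GG_m}_{\Q}$. Suppose that for every $\Q$-algebra $A$
\begin{itemize}
\item[\rm (i)] $C(f,g) = 1$ if $f \in G_-(A)$ or $g \in G_+(A)$;
\item[\rm (ii)] $C(f,e) = 1$ if $f \in G_+(A)$ and $e$ is a Schiffer variation.
\end{itemize}
Then $C = 1$.
\end{prop}
\begin{proof}
{\em Step 1.} Apply~\eqref{cocycle} to the triples $(f_-, f_+, g)$ and $(f, g_-, g_+)$. By~(i) we obtain $C(f,g) = C(f_+,g)$ and $C(f,g) = C(f,g_-)$. Hence (ii) holds for all $f \in G(A)$, and it is enough to prove $C(f,g)=1$ for $g \in G_-(A)$.

{\em Step 2.} We claim that $C(f,e) = 1$ whenever $e(t) = t + \ve \sum_{i=1}^n w_i t^{-i}$ with $\ve, w_i \in A$ and $\ve^2=0$. Consider the homomorphism of $A$-algebras
$$
A_1 = A[\ve_1, \ldots, \ve_n]/(\ve_1, \ldots, \ve_n)^2 \longrightarrow A[\eta, z]/(\eta^2, z^n) \, , \qquad \ve_i \longmapsto \eta z^{i-1} \, .
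$$
It is injective, and it sends the automorphism $e_1 : t \mapsto t + \sum_i \ve_i t^{-i}$ to the Schiffer variation $t \mapsto t + \eta/(t-z)$. So $C(f,e_1)=1$ in $A_1$. The specialization $\ve_i \mapsto \ve w_i$ proves the claim. By~\eqref{cocycle}, for such $e$ and all $f,g \in G(A)$ we now have
\begin{equation} \label{inv}
C(f,ge) = C(f,g) \, .
\end{equation}

{\em Step 3.} Let $f \in G(A)$ and $g \in G_-(A)$. Define $g_s \in G_-(A[s])$ by $g_s(t) = t + s(g(t) - t)$, and consider the polynomial $P(s) = C(f,g_s) \in A[s]$. Over $A[s,\ve]/(\ve^2)$, the element $g_s^{-1} g_{s+\ve}$ lies in $G_-$ and is trivial modulo $\ve$. Hence it is of the kind considered in Step~2, and~\eqref{inv} gives $P(s+\ve) = P(s)$. This means that $dP/ds = 0$. Since $A$ is a $\Q$-algebra, $P$ is constant, and $C(f,g) = P(1) = P(0) = C(f,1) = 1$.
\end{proof}

\subsection{Main theorem}

\begin{Th} \label{main}
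For every commutative ring $A$ and all $f,g \in G(A)$,
$$
D(f,g)^{12} = \hat{B}(f,g) \, \frac{\beta(f) \, \beta(g)}{\beta(fg)} \, .
$$
In particular, $D^{12} = \hat{B}$ in $H^2(G, \GG_m)$ and in $H^2(G_{\Q}, {\GG_m}_{\Q})$. In other words, the central extension defined by $\hat{B}$ is equivalent to the Baer sum of $12$ copies of the determinantal one.
\end{Th}
\begin{proof}
By Propositions~\ref{norm} and~\ref{key}, the cocycle $D^{12}E^{-1}$ satisfies the conditions of Proposition~\ref{crit}. This proves the identity for $\Q$-algebras.

For an arbitrary ring $A$ and $n$ large enough, $f$ and $g$ are the images of the automorphisms $t \mapsto \sum_{i \ge -n} X_i t^i$ and $t \mapsto \sum_{i \ge -n} Y_i t^i$ under a homomorphism $R \to A$, where
$$
R = \Z[X_i, Y_i \, ; \ i \ge -n][X_1^{-1}, Y_1^{-1}] \, / \, (X_i^n, Y_i^n \, ; \ -n \le i \le 0) \, .
$$
The ring $R$ is a free $\Z$-module, so it embeds into $R \otimes \Q$. By functoriality the identity holds over $R$, and therefore over $A$.
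\end{proof}

\begin{nt}
The coboundary cannot be omitted. Over $\Q[\ve]/(\ve^2)$ take $f(t) = t + \ve t^{-1}$ and $g(t) = t + t^3$. Then $D(f,g) = 1$ by Proposition~\ref{norm}, while
$$
\hat{B}(f,g) = \CC(1 + 3t^2, \, 1 + \ve t^{-2}) = 1 - 6\ve \, .
$$
\end{nt}

\section{Ringed spaces and the formal Riemann--Roch formula} \label{sec-RR}

We recall the setting of~\cite[\S~6]{O1}. Let $S$ be a separated scheme. An $\oo((t))$-space $\Theta = (S, \M)$ is given by a sheaf $\M$ of $\oo_S$-algebras with an atlas of isomorphisms $\phi_i : \M|_{U_i} \to \oo_{U_i}((t))$ whose transition maps $\phi_{ij} = \phi_i \phi_j^{-1}$ are continuous over affine open sets. We may take the $U_i$ affine. Then their intersections $U_{ij}$ and $U_{ijk}$ are affine, $\phi_{ij} \in G(\oo_S(U_{ij}))$, and $\phi_{ij}\phi_{jk} = \phi_{ik}$ over $U_{ijk}$. Two classes in $\check{H}^2(S, \oo_S^*)$ are attached to $\Theta$.

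The determinantal gerbe ${\mathcal Det}(\Theta)$ has the local objects $\RR_i = \phi_i^{-1}(\oo_{U_i}[[t]])$, and its morphisms are generators of relative determinants. For any choice of generators $u_{ij}$ of $\det(\RR_j \mid \RR_i)$ over $U_{ij}$, the cocycle $u_{ik}^{-1} u_{ij} u_{jk}$ represents its class $[{\mathcal Det}(\Theta)]$.

The invertible $\M$-module $\widetilde{\Omega}^1_{\Theta}$ of continuous relative differentials has the local bases $dt_i$, where $t_i = \phi_i^{-1}(t)$. Its class $c_1(\widetilde{\Omega}^1_{\Theta})$ is represented by the cocycle $w_{ij} = dt_j/dt_i$. The symbol $\CC$, computed in any chart, induces a map $\partial : \check{H}^2(S, \M^* \otimes_{\Z} \M^*) \to \check{H}^2(S, \oo_S^*)$. The second class is the image under $\partial$ of the $\cup$-square of $c_1(\widetilde{\Omega}^1_{\Theta})$.

\begin{Th} \label{RR}
For every separated scheme $S$ and every $\oo((t))$-space $\Theta$ over $S$,
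$$
[{\mathcal Det}(\Theta)]^{12} = \partial \bigl( c_1(\widetilde{\Omega}^1_{\Theta}) \cup c_1(\widetilde{\Omega}^1_{\Theta}) \bigr) \qquad \mbox{in} \quad \check{H}^2(S, \oo_S^*) \, .
$$
\end{Th}
\begin{proof}
We compute over $U_{ijk}$ in the chart $\phi_i$. Choose $u_{ij} = \phi_i^{-1}(s_{\phi_{ij}})$. In this chart $u_{jk}$ becomes $\phi_{ij}(s_{\phi_{jk}})$, so $u_{ik}^{-1} u_{ij} u_{jk} = D(\phi_{ij}, \phi_{jk})$ by~\eqref{sect}.

In the same chart $w_{ij}$ and $w_{jk}$ become $\tau(\phi_{ij})$ and $\phi_{ij}(\tau(\phi_{jk}))$. Hence $\partial$ sends the $\cup$-product cocycle $w_{ij} \otimes w_{jk}$ to $\hat{B}(\phi_{ij}, \phi_{jk})$. By Theorem~\ref{main}, the cocycles $D(\phi_{ij}, \phi_{jk})^{12}$ and $\hat{B}(\phi_{ij}, \phi_{jk})$ differ by the \v{C}ech coboundary of the cochain $\beta(\phi_{ij}) \in \oo_S^*(U_{ij})$.
\end{proof}

\end{document}
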